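# Tight Bounds for Filters on Sets of Unknown Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A filter maintains a subset of $[u]$ under insertions and answers membership queries with no false negatives and with false positive rate $\epsilon$. We study filters whose space must follow the current number $n$ of keys. For $n>u^{0.001}$, Liu, Yin and Yu achieved $\log(1/\epsilon)+\log\log n+O(\log\log\log u)$ bits per key with constant-time operations.

We determine the optimal number of bits per key up to an additive constant, for every $u^{-0.99}\le\epsilon<1$. It is
$$\beta=(1-\epsilon)\Big(\log\log u+\log\max\{1/\epsilon,\ \log\log u\}\Big).$$
We also determine the time needed to reach this space.

- We give a filter with $\beta+O(1)$ bits per key and constant worst-case time whenever $\log(1/\epsilon)\le\log u/\log^{(k)}u$ for a fixed $k$.
- In the cell-probe model, $\beta+O(1)$ bits per key and constant amortized insertion time are achievable together if and only if $\log(1/\epsilon)=O(\log u/\log^*u)$. The lower bound uses no deletions and allows arbitrarily slow lookups.

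## 1 Introduction

A *filter* with false positive rate $\epsilon$ stores a set of keys from $[u]=\{0,\dots,u-1\}$ and supports two operations:

- insert($x$) adds $x$ to the set;
- lookup($y$) returns YES if $y$ is in the set, and otherwise returns YES with probability at most $\epsilon$.

When the size of the set is known in advance, about $\log(1/\epsilon)$ bits per key are necessary and sufficient [CFG+78]. The problem is harder when the size is unknown and the space must be small at all times. A filter does not keep its keys, so it cannot rebuild itself when the set grows.

Pagh, Segev and Wieder [PSW13] proved that such a filter needs $(1-o(1))(\log(1/\epsilon)+(1-9\epsilon)\log\log n)$ bits per key at some size $n$ that is polynomial in $u$. Liu, Yin and Yu [LYY20] gave a filter with constant worst-case time, with high probability, that uses
$$n\big(\log(1/\epsilon)+\log\log n+O(\log\log\log u)\big)+u^c$$
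bits, where $c>0$ is an arbitrarily small constant.

These bounds leave three questions. What is the leading constant when $\epsilon$ is a constant? Is the triple logarithm needed? Can optimal space be combined with constant time?

### 1.1 Main Results

Write $L=\log u$, and define
$$\delta=\min\{\epsilon,\ 1/\log L\},\qquad \beta=(1-\epsilon)\log(L/\delta).$$
We say that a filter uses $b$ *bits per key* if, for every $n$, it occupies at most $bn+u^{0.001}$ bits during the first $n$ insertions. This count includes hash functions and lookup tables.

**Theorem 1 (Dynamic filter, informal).** *For $1/u\le\epsilon<1$ and $1\le k\le\log^*u$, there is a filter with*
$$\beta+O\Big(1+\frac{\log(1/\epsilon)}{\log u}\,\log^{(k)}u\Big)$$
*bits per key. Lookups take $O(1)$ time and insertions take $O(k)$ time, in the worst case. In the cell-probe model, the insertion cost can be lowered to $O(1+k\log(1/\epsilon)/\log u)$ amortized.*

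**Theorem 2 (Space lower bound, informal).** *For $u^{-0.99}\le\epsilon<1$, every filter uses at least $\beta-O(1)$ bits per key.*

Up to $O(1)$, the optimum is therefore as follows.

| Range of $\epsilon$ | Optimal bits per key |
|---|---|
| $\epsilon\le 1/\log\log u$ | $\log(1/\epsilon)+\log\log u$ |
| $\epsilon\ge 1/\log\log u$ | $(1-\epsilon)(\log\log u+\log\log\log u)$ |

For small $\epsilon$ the triple logarithm disappears. For constant $\epsilon$ it is necessary, but the leading constant drops to $1-\epsilon$. Taking $k=4$ in Theorem 1 improves the space bound of [LYY20] for every $\epsilon\geq 1/u$, and all operations still take constant time.

Theorem 1 reaches $\beta+O(1)$ in constant time unless $\epsilon$ is nearly polynomially small. One would like to remove this exception. We prove that it cannot be removed.

**Theorem 3 (Time lower bound, informal).** *Let $u^{-0.99}\le\epsilon<1$ and $k\le\log^*u$. A filter with $\beta+O(\log^{(k)}u)$ bits per key makes $\Omega(k\log(1/\epsilon)/\log u)-O(1)$ expected amortized cell probes per insertion, whatever its lookup time.*

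Theorems 1 and 3 match in the cell-probe model for all these $\epsilon$ and $k$. In the word RAM they match when $\epsilon=u^{-\Theta(1)}$. Theorem 9 treats sets much smaller than $u^{0.001}$.

We do not determine the additive constant in the space bound. We also leave open the exact word RAM time when $\log(1/\epsilon)$ is $o(\log u)$ but exceeds $\log u/\log^{(k)}u$ for every fixed $k$. As in [LYY20], deletions are not supported.

### 1.2 Related Work

**Filters with known capacity.** With deletions and $\epsilon=o(1)$, the optimum is $\log(1/\epsilon)+\log e\pm o(1)$ bits per key [KW24, KLZ25]. Bender et al. [BFK+22] reach this bound in constant time for a wide range of $\epsilon$. Constant $\epsilon$ is studied in [BHK+26, CSY26]. All of these results assume a fixed capacity.

**Resizable structures.** Practical expandable filters appear in [App21, DBP24]. Kuszmaul et al. [KPX+26] made dynamic retrieval resizable, with applications to filters. Their work supports deletions and determines the overhead up to a constant factor. To our knowledge, [PSW13] and [LYY20] remained the sharpest bounds for the problem considered here.

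**Time and space for dictionaries.** The resizable dictionary of [BFK+22] wastes $O(\log^{(k)}n)$ bits per key and has update time $O(k)$. Li, Liang, Yu and Zhou [LLYZ23] proved this optimal in the cell-probe model, using a hard sequence that alternates insertions and deletions. Theorem 3 shows that growth alone forces the same trade-off, even for a structure that does not store its keys.

### 1.3 Previous Construction

The constructions in [PSW13, LYY20] divide time into stages in which the set doubles. A key that arrives in stage $i$ is represented by a prefix of its hash value that is somewhat longer than $i$ bits. A lookup asks whether any stored string is a prefix of the query's hash value.

In [LYY20], short strings go into a bitmap and long strings go into small buckets. A bucket is searched using the adaptive prefixes of [BFG+18]. Its strings are kept in blocks according to their arrival time. Recording the block of each string costs $\Theta(\log\log\log u)$ bits per key.

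### 1.4 Our Techniques

**The filter.** We keep the framework just described and change two things.

First, we use the familiar device of always accepting a random part of the universe, here of density $\epsilon-\delta$. Keys in that part need not be stored. The value of $\delta$ balances this saving against the longer hash prefixes needed for the other keys.

Second, each bucket stores its strings in a list that is sorted lazily and in place, at several scales. Sorting at iterated-logarithm scales is described in [LLYZ23] for a model with free bookkeeping. We implement it with a constant number of words of bookkeeping per bucket and with worst-case time bounds.

**The space lower bound.** As in [PSW13], we follow the growth of the set of keys that the filter is forced to accept. Their argument encodes one batch of keys and loses a multiplicative factor. We bound the information stored about each key separately and lose only $O(1)$ bits per key. The triple logarithm comes from a tension: a filter saves space by accepting many keys early, but then has little of its error budget left for later.

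**The time lower bound.** We count probes by the information transfer method [PD06], with the time scales of [LLYZ23]. The idea of mixing the memories of two executions also comes from [LLYZ23].

The new step is the following. If the cells used during a short interval are rarely touched again, then resampling that interval given the final memory nearly reproduces the memory at the end of the interval. The final memory therefore reveals when most keys arrived. A filter with nearly optimal space has no room for this information.

## 2 Preliminaries

### 2.1 Notation

Logarithms are in base 2, and $u$ is sufficiently large. We put $\log^{(0)}x=x$ and $\log^{(k+1)}x=\max\{1,\log\log^{(k)}x\}$. For $A\subseteq[u]$, let $\mu(A)=|A|/u$.

The inserted keys are distinct and do not depend on the filter's randomness. We write $\mathrm{sp}(n)$ for the largest space that a filter can occupy during its first $n$ insertions.

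### 2.2 Computational Models

We use the word RAM with word size $L\le w=O(L)$. As in [RR03, LYY20], the memory is a collection of *extendable arrays* of words. In constant time one can create an array, destroy an empty array, or add or remove a last word. A new array receives the smallest unused name. Each word costs $w$ bits, and each array costs another $w$ bits.

The *shape* of the memory is the list of array names and lengths. A memory consisting of one array is the ordinary RAM, so our lower bounds apply there too.

In the cell-probe model, a *probe* reads, writes, adds or removes one word, or *cell*. Everything else is free, including the working memory of an operation. In the lower bounds, the filter also has free access to the shape, to the number of insertions so far, and to a read-only random tape.

A *scan* is a deterministic automaton with $w^{O(1)}$ states. It reads a constant number of bit strings, each once from left to right, and writes one string from left to right. Its initial and final states carry $O(\log w)$ further bits of input and output.

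**Lemma 4.** *For every constant $c>0$, a scan whose strings have $O(w)$ bits can be simulated in $O(1)$ time with a table of $u^c$ bits.*

*Proof.* Fix a small constant $\gamma>0$. Index the table by the state and the next $\gamma L$ bits of each input. An entry records the effect of running until a head leaves its chunk, or $\gamma L$ bits have been written, or the automaton halts. A constant number of table accesses completes the scan. ∎

### 2.3 Random Functions

**Theorem 5 ([Sie04, Tho13]).** *For all constants $c,C>0$, there is a random function $h:[u]\to\{0,1\}^{O(w)}$ that is stored in $u^c$ bits and evaluated in $O(1)$ time. Conditioned on an event of probability at least $1-u^{-C}$, it is $u^{\Omega(1)}$-wise independent.*

Tables and hash functions are prepared before the first insertion.

### 2.4 An Information Inequality

**Lemma 6.** *Let $X\in[u]$, $Y$ and $Y'$ be random variables. Let $B_1,\dots,B_q\subseteq[u]$ be disjoint sets determined by $(Y,Y')$. Let $X'$ be a fresh sample from the law of $X$ given $Y$. Then*
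$$I(X;Y'\mid Y)\ \ge\ \sum_{j=1}^q\Pr[X\in B_j]\log\frac1{\Pr[X'\in B_j]}\ -\ \log(q+1).$$

*Proof.* The left side is the relative entropy of $(X,Y,Y')$ with respect to $(X',Y,Y')$. Apply the data processing inequality to the index of the set containing the first coordinate, using index $0$ if there is none. This index has entropy at most $\log(q+1)$, and the cross-entropy term for index $0$ is nonnegative. ∎

If $X$ is uniform and independent of $Y$, then $\Pr[X'\in B_j]=\mathbb E\,\mu(B_j)$.

## 3 Data Structures for Sets of Unknown Sizes

### 3.1 The Dynamic Filter

**Theorem 7 (Dynamic filter, formal).** *Fix a constant $c>0$. Let $1/u\le\epsilon<1$ and $1\le k\le\log^*u$, and put $R_k=1+(\log(1/\epsilon)/L)\log^{(k)}u$. There is a filter with false positive rate at most $\epsilon$ such that:*

1. *$\mathrm{sp}(n)\le n(\beta+O(R_k))+u^c$ for all $n\le u$, including hash functions and tables;*
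2. *every lookup takes $O(1)$ time and every insertion takes $O(k)$ time.*

*A variant in the cell-probe model has the same space and lookup cost, and amortized insertion cost $O(1+k\log(1/\epsilon)/L)$.*

Let $W$ be the power of two in $[w,2w)$. The first $W$ insertions form stage $\log W$. For $i>\log W$, stage $i$ consists of insertions $2^{i-1}+1,\dots,2^i$.

We use the reduction to prefix matching from [PSW13, LYY20]. Fix integers $1\le r_1\le r_2\le\dots\le r=O(w)$, and let $h$ have $\lceil L\rceil+r$ output bits. An insertion of $x$ in stage $i$ either adds the first $i+r_i$ bits of $h(x)$ to a collection of strings, or adds nothing.

**Lemma 8 (Prefix matching).** *The collection can be maintained with the following guarantees, until a failure is reported.*

1. *Given $y$, one can decide in $O(1)$ time whether the collection contains a prefix of $h(y)$.*
2. *An insertion takes $O(k)$ time. In a cell-probe variant it takes $O(1+kr/w)$ amortized probes.*
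3. *Suppose $n$ insertions have occurred, the last in stage $i$, and $n'$ of them added a string. Apart from $h$ and the tables, the space is*
$$n'r_i+O\big(n+n(r/w)\log^{(k+1)}u+w^2\big).$$

*If $h$ is $u^{\Omega(1)}$-wise independent, a failure is reported with probability at most $u^{-3}$.*

We prove the lemma in Section 4.

*Proof of Theorem 7.* Set $r_i=r=\lceil\log(4L/\delta)\rceil$ for all $i$. Let $\eta$ be $\epsilon-\delta$ rounded down to a multiple of $2^{-\lceil L\rceil}$. Using a second hash function, independent of $h$, declare each key *free* with probability $\eta$.

Inserting a free key adds nothing to the collection. Inserting any other key adds its hash prefix. A lookup of $y$ returns YES if $y$ is free or if the collection contains a prefix of $h(y)$.

We report a failure if Lemma 8 does, or if $n\ge u^{c/2}$ and $n'>(1-\eta+1/w)n$. After a failure the filter stops changing and always answers YES. Hence there are no false negatives, and the time and space bounds hold for every choice of hash functions.

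For an even constant $q$, limited independence gives $\mathbb E(n'-\mathbb En')^q=O(n^{q/2})$. The second kind of failure therefore has probability $O((w^2/n)^{q/2})$ at a given $n$. For large $q$, the sum over all $n\ge u^{c/2}$ is at most $u^{-3}$. Including the exceptional events of Theorem 5, the total failure probability is at most $u^{-2}$.

Stage $i$ adds at most $2^i$ strings of length $i+r$, and there are at most $L+1$ stages. By pairwise independence, the false positive rate is at most
$$\eta+(L+1)2^{-r}+u^{-2}\le(\epsilon-\delta)+\delta/2+\delta/2=\epsilon .$$

It remains to bound the space. We have $1-\eta\le1-\epsilon+2\delta$, and $\delta r=O(1)$ because $\delta\le1/\log L$. So for $n\ge u^{c/2}$,
$$n'r\le(1-\epsilon+2\delta+1/w)\,nr=n(\beta+O(1)).$$
Since $r=\log(1/\epsilon)+O(\log L)$, the other terms in Lemma 8 contribute $O(nR_k+w^2)$. The same estimate on $r$ gives the cell-probe bound. The term $u^c$ covers the sizes $n<u^{c/2}$ and the precomputed bits, if we apply Lemma 4 and Theorem 5 with a smaller constant. ∎

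### 3.2 Small Sets

If the precomputed bits are not charged, one can ask for a good bound at much smaller sizes too. The achievable bounds are then governed by a Kraft inequality.

**Theorem 9 (Small sets).** *Let $u^{-0.99}\le\epsilon\le1/\log L$, and let $0\le f_1\le f_2\le\dots\le O(\log L)$. Do not charge for hash functions and tables.*

1. *If $\sum_{i\le L+1}2^{-f_i}\le1$, there is a filter with the running times of Theorem 7 and $\mathrm{sp}(n)\le n(\log(1/\epsilon)+f_{\lceil\log n\rceil}+O(R_k))$ for all $n\ge w^2$.*
2. *If a filter has $\mathrm{sp}(n)\le n(\log(1/\epsilon)+f_{\lceil\log n\rceil})$ for all $n\ge w^2$, then $\sum_{2\log w\le i\le0.002L}2^{-f_i}=O(1)$.*

Part 1 follows from Lemma 8 with $r_i=\lceil\log(2/\epsilon)+f_i\rceil$ and no free keys. The false positive rate is at most $\sum_i2^{-r_i}+u^{-2}\le\epsilon$. Part 2 is proved in Section 6.

For example, take $f_i=\log i+g$. The least achievable $g$ is $\log\log\log u\pm O(1)$. So a bound of the form in [LYY20] does need its triple logarithm if it must hold at all these sizes.

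## 4 Prefix Matching Upper Bound

This section proves Lemma 8. Define $\lambda_0=W$, and let $\lambda_{j+1}$ be the least power of two that is at least $(\log\lambda_j)^2$. The sequence decreases strictly until it reaches $\lambda_K=64$. Induction gives $\lambda_j=O((\log^{(j)}W)^2)$. Put $m_j=W/\lambda_j$, so that $m_0=1$ and $m_{j+1}\ge2m_j$.

The following lemma is proved in Section 5. The *rank* of an item is its index in the list.

**Lemma 10 (Lists).** *Let $1\le\kappa\le K$. Suppose $N,r=O(w)$ and $Nr=O(m_\kappa w)$. A list of $t\le N$ items of $r$ bits can be kept deterministically in $tr+O(w)$ bits, apart from shared tables. Reading the item of a given rank takes $O(1)$ time, and inserting at a given rank takes $O(\kappa)$ time. A cell-probe variant has amortized insertion cost $O(1+\kappa r/w)$.*

**Parameters.** Take $\kappa=\min\{k+2,K\}$, $\lambda=\lambda_\kappa$ and $m=m_\kappa$. Then $\lambda=O((\log^{(k+3)}u)^2)$, so $\lambda2^\lambda=O(\log^{(k+1)}u)$. For a large constant $C_1$, choose a bucket width $B$ and a capacity $N$ by
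$$(B,N)=\begin{cases}(W,\ C_1W)&\text{if } r\le m,\\ (W/2^\lambda,\ C_1m)&\text{if } r>m.\end{cases}$$
In both cases Lemma 10 applies to items of at most $r+1$ bits. Since $m=W/\lambda$, we also have
$$w/B=O\big(1+(r/w)\lambda2^\lambda\big)=O\big(1+(r/w)\log^{(k+1)}u\big).\tag{1}$$

We discard a new string if a prefix of it is already stored. This does not change any answer. String lengths never decrease, so the stored strings form a prefix-free set.

**Tables and buckets.** Stage $i$ uses a table $D_i$. In $D_i$, a string is *short* if it has at most $i$ bits, and *long* otherwise. The table has a directory of $2^i/B$ buckets, each responsible for $B$ consecutive strings $z\in\{0,1\}^i$. A bucket has three parts.

- A *bitmap* records, for each $z$, whether a short string is a prefix of $z$.
- A *list* holds the long strings in lexicographic order. We remove the first $i$ bits of each string and pad the rest with $10\cdots0$ to $r_i+1$ bits.
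- A *forest* has one binary trie rooted at each $z$. A node is internal if at least two long strings extend it, and it then has two children. A leaf is occupied if a long string extends it, and is empty otherwise. We store the node types in preorder, with two bits per node.

The forest plays the role of the adaptive prefixes of [BFG+18]. By prefix-freeness, each long string has exactly one leaf as a prefix. The occupied leaves appear in the same order as the list items.

We report a failure if a list would exceed $N$ items or a forest would exceed $4C_1W$ internal nodes. So a bucket uses $r_i+1$ bits per long string and $O(w)$ further bits.

**Queries.** Let $z$ be the first $i$ bits of $h(y)$. We first check the bitmap at $z$. We then follow $h(y)$ from $z$ down to a leaf. This is a scan, because a subtree of the preorder code can be skipped with a counter. The scan also counts the occupied leaves that it passes.

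If the leaf is occupied, we read the corresponding list item and compare it with $h(y)$. No other long string can be a prefix of $h(y)$. The query takes $O(1)$ time.

**Insertions.** To add a long string $s$, find its leaf. If the leaf is empty, mark it occupied. Otherwise read the string $s'$ of that leaf. Replace the leaf by a path that follows the common prefix of $s$ and $s'$ and ends in two occupied leaves. The siblings along the path are empty leaves. These changes take a constant number of scans and also give the rank of $s$. Finally, insert $s$ into the list.

**Changing stages.** During the first half of stage $i$, we copy $D_{i-1}$ into $D_i$, one bucket at a time.

- Each set bit of a bitmap sets two bits in $D_i$.
- Each long string is recovered from its list item and the root of its trie. If it has length $i$, it sets one bit in $D_i$. Otherwise it is inserted as above.

A bucket is freed, word by word, once it has been copied completely. The old directory is freed last. During the second half of the stage, we initialize an empty $D_{i+1}$.

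This work consists of $O(2^i)$ steps, each costing at most a constant number of scans, memory operations and list operations. We perform a constant number of steps with each insertion. New strings go into $D_i$. A query examines $D_i$ and, unless it has already been copied completely, the relevant bucket of $D_{i-1}$.

Only the bucket being moved is stored twice, at a cost of $O(w^2)$ bits. The total space is $n'(r_i+1)+O(2^iw/B+w^2)$. By (1), this is the bound in the lemma.

**Failure probability.** Fix a bucket of $D_i$. Each of the at most $2^i$ keys inserted by the end of stage $i$ hashes to this bucket with probability $B/2^i$. The probability that at least $N$ of them do so is at most
$$\binom{2^i}{N}\Big(\frac B{2^i}\Big)^N\le\Big(\frac{eB}N\Big)^N\le2^{-C_1W/2}.$$
When $r>m$, the last step uses $eB/N\le2^{-\lambda/2}$ and $N=C_1W/\lambda$.

Next fix a set of fewer than $N$ keys, and condition on all of them hashing to the bucket. Their remaining hash bits are independent and uniform. Call a node *shared* if it is a proper prefix of at least two of their hash values. If these are all the keys of the bucket, then every internal node of its forest is shared.

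Explore the shared nodes in breadth-first order, revealing one more bit of each hash value that passes through the current node. Given the past, each node splits these values with probability at least $1/2$. Fewer than $N\le C_1W$ nodes can split. By the Chernoff bound, there are more than $4C_1W$ shared nodes with probability at most $e^{-C_1W/4}$.

The expected number of sets of fewer than $N$ keys that hash entirely to the bucket is at most $\sum_tB^t/t!\le e^W$. So the bucket fails with probability at most $2^{-C_1W/2}+e^{W-C_1W/4}$. There are $O(u)$ buckets over all stages, and a large enough $C_1$ completes the proof of Lemma 8. ∎

## 5 Succinct Lists with Known Capacity

This section proves Lemma 10. Write $m=m_\kappa$. The $t$ items occupy positions $0,\dots,t-1$ of a logical array, and a new item is appended at position $t$.

**Schedule.** The $b$-th *$j$-block* is the interval $[bm_j,(b+1)m_j)$. Two kinds of work run in the background.

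- For $1\le j\le\kappa$, the $b$-th $j$-block is sorted by rank while $t$ grows from $(b+\frac32)m_j$ to $(b+2)m_j$.
- The $b$-th $\kappa$-block is merged with all earlier positions while $t$ grows from $(b+2)m$ to $(b+3)m$. The merged positions form the *main run*.

Since $m_{j-1}\le m_j/2$, all sub-blocks of a block are sorted before its own sort begins. Tasks that are active together therefore concern disjoint positions.

The *runs* are the main run and the maximal sorted blocks outside it. Single positions count as sorted $0$-blocks. The runs depend only on $t$, and their levels do not increase from left to right. At most one run is a $\kappa$-block. For $j<\kappa$, the runs of level $j$ lie within the last $2m_{j+1}$ positions, so there are at most $2m_{j+1}/m_j\le2\lambda_j$ of them.

**Labels.** Number the runs from left to right, starting with $1$ for the main run. The *label* of an item is the number of its run. We store the labels in order of rank, using the Elias gamma code, which spends $O(1+\log g)$ bits on label $g$.

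An item of level $j$ has label at most $2+\sum_{j'\ge j}2\lambda_{j'}=O(\lambda_j)$. The label string therefore has length
$$O(N)+\sum_{j<\kappa}O(m_{j+1}\log\lambda_j)=O(N)+O\Big(W\sum_{j<\kappa}\frac1{\log\lambda_j}\Big)=O(w).$$
The last sum is bounded because the distinct integers $\log\lambda_j$ decrease geometrically until they fall below a constant.

The *home* of an item is the number of items with a smaller label, plus the number of items with the same label and a smaller rank. An item is at its home unless it takes part in an active task. Two scans compute the home from the rank. One scan inserts a new label, and one scan renumbers the labels when tasks finish.

**Sorting in place.** We use the standard method of following the cycles of a permutation. For a position $q$ of the block, let $\pi(q)$ be the home of the item that belongs at $q$ after the sort. A constant number of scans computes $\pi(q)$, or the destination of an item of given rank. Later insertions do not change $\pi$.

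We keep a bitmap of finished positions. For an open cycle we also keep its starting position $s$ and a current position $p$. One step does the following.

1. If no cycle is open, open one by setting $s$ and $p$ to the first unfinished position.
2. If $\pi(p)=s$, mark $p$ finished and close the cycle.
3. Otherwise swap the contents of $p$ and $\pi(p)$, mark $p$ finished, and set $p\leftarrow\pi(p)$.

By induction on the steps, the item that belongs at $q$ is located

- at $q$, if $q$ is finished;
- at $p$, if a cycle is open and $\pi(q)=s$;
- at $\pi(q)$, otherwise.

So every item can be read in $O(1)$ time during the sort. Each step finishes one position, so two steps per insertion meet the deadline. The bitmap and the positions $s,p$ for all levels take $N+O(\kappa\log w)=O(w)$ bits.

**Merging.** Each of the at most three $\kappa$-blocks outside the main run has its own extendable array. The main run is a stack $A$ of packed items. A merge uses a second stack $A'$, which is viewed as growing to the left.

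In the first phase, we move the items of $A$ and of the block to $A'$, in decreasing order of rank. One step moves either one item of the block or a group of consecutive items of $A$. A group contains as many items as fit in a word, and at least one, but it stops at the next item of the block. The labels determine these steps. In the second phase, we move $A'$ back to $A$ in word-sized groups. Memory is released as soon as it is vacated.

The merge takes $O(m+Nr/w)=O(m)$ steps, so a constant number per insertion suffices. At all times $A'$ holds the highest-ranked items of the two runs. The other items are at home in the first phase, and are in sorted order in $A$ in the second. Thus reading still takes $O(1)$ time.

**Cost.** There are $O(1)$ arrays, each wasting $O(w)$ bits. An insertion advances at most $\kappa+1$ tasks, so it takes $O(\kappa)$ time.

In the cell-probe variant, we perform each sort all at once, at its deadline, by reading and rewriting its words. This costs $O(1+m_jr/w)$ probes once every $m_j$ insertions. The amortized cost is $O(1+\sum_j1/m_j+\kappa r/w)=O(1+\kappa r/w)$. ∎

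## 6 Space Lower Bound

**Theorem 11 (Space lower bound, formal).** *Let $u^{-0.99}\le\epsilon<1$. Every filter has $\mathrm{sp}(n)\ge n(\beta-O(1))$ for some $n\in[u^{0.001},u^{0.002}]$.*

Put $T=\lfloor u^{0.002}\rfloor$, $\nu=T^2/u$ and $\bar\epsilon=\epsilon+4\nu$. Note that $\nu\le\epsilon u^{-0.006}$. We may assume $1-\epsilon\ge1/\log L$, since otherwise $\beta\le2$. Then $\bar\epsilon+\nu<1$.

Insert independent uniform keys $X_1,\dots,X_T$, and let $M_t$ be the memory after $t$ insertions. A repeated key occurs with probability at most $\nu$. To define $M_t$ in that case too, we undo any insertion that would crash, loop, or exceed $\mathrm{sp}(t)$ bits.

From now on, **all entropies are conditioned on the random tape**. We may assume $\mathrm{sp}(T)\le u^{0.1}$. The name and length of an array then fit in one word, so $H(M_t)\le\mathrm{sp}(t)+O(w)$.

Let $\hat A_t$ be the set of keys that occur in some sequence of $t$ distinct keys leading to the memory $M_t$. It is determined by $M_t$ and the tape. Define
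$$A_t=\bigcup_{s\le t}\hat A_s,\qquad a_t=\mathbb E\,\mu(A_t),\qquad d_t=\frac1t\sum_{s\le t}(a_t-a_{s-1})=\frac1t\sum_{s\le t}s\,(a_s-a_{s-1}),$$
with $a_0=0$. The sequence $a_t$ is nondecreasing.

**Lemma 12.** $a_T\le\bar\epsilon$.

*Proof.* Fix a key $y$. If $y\in A_T$, let $s$ be the first time at which $y\in\hat A_s$. Choose a sequence of $s$ distinct keys that contains $y$ and leads to $M_s$. Given the history up to time $s$, appending $X_{s+1},\dots,X_T$ to this sequence creates no repetition with probability at least $1-\nu$. In that case the resulting legal sequence contains $y$ and leads to $M_T$, so $M_T$ accepts $y$.

On the other hand, $M_T$ accepts $y$ with probability at most $\epsilon+2\nu$, allowing for a repeated key or an insertion of $y$. Hence $\Pr[y\in A_T]\le(\epsilon+2\nu)/(1-\nu)\le\bar\epsilon$. ∎

**Lemma 13.** *For $s\le t\le T$,*
$$I(X_{\le s};M_t)\ \ge\ s\Big((1-a_t-\nu)\log\frac s{t\,d_t}-1\Big).$$

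*Proof.* For $j\le s$, the set $\hat A_t\setminus A_{j-1}$ is determined by $(X_{<j},M_t)$. Its expected density is at most $a_t-a_{j-1}$. It contains $X_j$ unless a key is repeated or $X_j\in A_{j-1}$, and so with probability at least $1-a_t-\nu$. By Lemma 6,
$$I(X_j;M_t\mid X_{<j})\ge(1-a_t-\nu)\log\frac1{a_t-a_{j-1}}-1 .$$
Sum over $j\le s$. Then apply Jensen's inequality and $\sum_{j\le s}(a_t-a_{j-1})\le t\,d_t$. ∎

**Lemma 14.** *There are a power of two $n\in[2u^{0.001},T]$ and an integer $0\le j\le\bar\epsilon/\delta$ such that $a_n\le\bar\epsilon-j\delta$ and $d_n=O(2^{j/2}\delta/L)$.*

*Proof.* Let $\mathcal I$ be the set of integers $i$ with $2^i\in[2u^{0.001},T]$, so that $|\mathcal I|=\Omega(L)$. Partition it into the intervals
$$\mathcal I_j=\{i\in\mathcal I:\ j\delta\le\bar\epsilon-a_{2^i}<(j+1)\delta\},\qquad 0\le j\le\bar\epsilon/\delta\le\log L .$$
Since $\sum_j2^{-j/2}<4$, some $j$ has $|\mathcal I_j|\ge2^{-j/2}|\mathcal I|/4=\Omega(\sqrt L)$. Let $i_0$ and $i_1$ be the endpoints of this interval, and let $\mathcal J$ be its upper half.

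In the sum
$$\sum_{i\in\mathcal J}d_{2^i}=\sum_{i\in\mathcal J}\ \sum_{s\le2^i}\frac s{2^i}(a_s-a_{s-1}),$$
each increment $a_s-a_{s-1}$ has total coefficient at most $2$. The terms with $s>2^{i_0}$ thus contribute at most $2(a_{2^{i_1}}-a_{2^{i_0}})\le2\delta$. The other terms contribute at most $2^{-\Omega(\sqrt L)}\bar\epsilon\le\delta$. So some $i\in\mathcal J$ has $d_{2^i}\le3\delta/|\mathcal J|$. Take $n=2^i$. ∎

*Proof of Theorem 11.* Let $\ell=\log(L/\delta)$, and take $n$ and $j$ from Lemma 14. Lemma 13 with $s=t=n$ gives
$$\frac{H(M_n)}n\ge(1-\bar\epsilon-\nu+j\delta)\big(\ell-j/2-O(1)\big)-1\ \ge\ (1-\epsilon)\ell+j\big(\delta\ell-\tfrac12\big)-O(1).$$
Here we used that the first factor lies in $(0,1]$ and that $\nu\ell=o(1)$.

If $\delta=\epsilon$, then $j\le1$. Otherwise $\delta=1/\log L$, so $\delta\ell\ge1$. In both cases the right side is at least $\beta-O(1)$. ∎

*Proof of Theorem 9, part 2.* For $w^2\le2^i\le T$, Lemma 13 gives
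$$(1-O(\epsilon))\log(1/d_{2^i})\le\log(1/\epsilon)+f_i+O(1).$$
Since $\epsilon(\log(1/\epsilon)+f_i)=O(1)$, it follows that $d_{2^i}=\Omega(\epsilon2^{-f_i})$. The coefficient bound in the proof of Lemma 14 gives $\sum_id_{2^i}\le2a_T=O(\epsilon)$, and the claim follows. ∎

## 7 Time Lower Bound

**Theorem 15 (Time lower bound, formal).** *Let $u^{-0.99}\le\epsilon<1$, $k\le\log^*u$ and $1\le R=O(\log^{(k)}u)$. Suppose a filter has $\mathrm{sp}(t)\le t(\beta+R)+u^{0.001}$ for all $t\le u^{0.002}$. Then, for some $n\le u^{0.002}$, there is a sequence of $n$ insertions on which it makes at least*
$$n\big(\Omega(k\log(1/\epsilon)/L)-O(1)\big)$$
*probes in expectation.*

The statement is trivial if $k$ is bounded or if $\log(1/\epsilon)<w/\log w$. So we assume $R\le\log w$ and $\log(1/\epsilon)\ge w/\log w$. In particular, $\delta=\epsilon$.

We keep the notation of Section 6 and take $n$ from Lemma 14. Then $d_n=O(\epsilon/L)$, so $\log(1/d_n)\ge\beta-O(1)$. Put $Z=Rn$. Let $V_t$ be the set of cells of $M_t$, and let $\sigma_t$ be its shape.

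### 7.1 The Memory Is Nearly Uniform

Let $n/2\le s\le t\le n$. Since $t\,d_t\le n\,d_n$, Lemma 13 gives
$$H(M_t)\ \ge\ I(X_{\le s};M_t)\ \ge\ s\beta-O(n).\tag{2}$$
The space bound gives
$$w|V_t|\le t\beta+O(Z),\qquad H(M_t)\le t\beta+O(Z).\tag{3}$$
Subtracting, we obtain
$$H(M_t\mid X_{\le s})\le(t-s)\beta+O(Z).\tag{4}$$

The shape carries little information. Up to time $n$ there are never more than $O(n)$ cells and arrays, so all names are $O(n)$. The number of shapes with $g$ arrays is therefore at most $\binom{O(n)}g^2\le w^{2g}e^{O(n/w)}$. If $\bar g$ is the expected number of arrays at time $t$, then $H(\sigma_t)=O(\bar g\log w+n/w)$. Each array costs $w$ bits, so
$$t\beta-O(n)\le H(M_t)\le H(\sigma_t)+w\,\mathbb E|V_t|\le H(\sigma_t)+t\beta+O(Z)-w\bar g .$$
Hence $\bar g=O(Z/w)$, and
$$H(\sigma_t)=O(Z\log w/w)=o(n).\tag{5}$$

### 7.2 Resampling an Interval

**Lemma 16.** *Let $n/2\le s<t\le t^*\le n$ and $F=M_{t^*}$. Let $c$ be the expected number of cells in $V_s\cup V_t$ that are probed both during $(s,t]$ and during $(t,t^*]$. Let $\tilde M$ be a fresh sample from the law of $M_t$ given $(X_{\le s},F,\sigma_t)$ and the tape. Then*
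$$H(M_t\mid\tilde M)=H(\tilde M\mid M_t)\le2cw+O(Z).$$

*Proof.* Let $P\subseteq V_s\cup V_t$ be the set of cells probed during $(s,t]$. Let $Q\subseteq P$ consist of those that are probed again by time $t^*$. Write $M[P]$ for the contents of a memory $M$ on $P$. Let $\bar P=V_s\setminus P=V_t\setminus P$, and let $\Gamma=(\sigma_s,\sigma_t,P)$. Given the shapes, $P$ is described by a bitmap of $O(n)$ bits. By (5), $H(\Gamma)=O(n)$.

*Step 1: the new contents of $P$ nearly determine the old contents.* We show that
$$H(M_s[P]\mid M_t[P],\Gamma)=O(Z).\tag{6}$$
Put $v=w\,\mathbb E|\bar P|$. The memory $M_t$ is determined by $\Gamma$, $M_t[P]$ and $M_t[\bar P]$. So (2) gives
$$H(M_t[P]\mid\Gamma)\ge t\beta-v-O(n).\tag{7}$$

Let $Y=(X_{s+1},\dots,X_t)$, which is independent of $X_{\le s}$. Then $H(M_t\mid M_s)=H(M_t\mid X_{\le s})$, so (3) and (4) give
$$H(M_s,M_t)\le t\beta+O(Z).\tag{8}$$

The contents $M_t[P]$ are determined by $(M_s[P],Y,\Gamma)$. Therefore
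$$\begin{aligned}H(M_s[\bar P]\mid M_s[P],M_t[P],\Gamma)&\ge H(M_s[\bar P]\mid M_s[P],Y,\Gamma)\\&\ge H(M_s\mid Y)-H(\Gamma)-w\,\mathbb E|V_s\cap P|\\&\ge v-O(Z).\end{aligned}$$
The last step uses $H(M_s\mid Y)=H(M_s)\ge w\,\mathbb E|V_s|-O(Z)$, which follows from (2) and (3).

Subtracting this from (8) shows that $H(M_s[P],M_t[P]\mid\Gamma)\le t\beta-v+O(Z)$. Subtracting (7) then gives (6).

*Step 2: one memory describes both executions.* Extend $\tilde M$ to a complete second execution, sampled from the same conditional law. The two executions are exchangeable, and they share $M_s$, $\sigma_t$ and $F$. Define $\tilde P$ and $\tilde Q$ for the second execution. The side information $\Gamma^*=(\Gamma,Q,\tilde P,\tilde Q)$ has entropy $O(n)$.

Form a memory $M^*$ on the cells $V_t$. It agrees with $F$ on $P\cup\tilde P$, with zeros in the cells that $F$ lacks. It agrees with $M_s$ elsewhere. By (3), $H(M^*\mid\Gamma^*)\le t\beta+O(Z)$.

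A cell of $P\setminus Q$ is the same in $M_t$ and $F$. A cell of $\tilde P\setminus\tilde Q$ is the same in $\tilde M$ and $F$. So $\Gamma^*$ and $M^*$, together with $M_t[Q]$ and $\tilde M[\tilde Q]$, determine $M_t[P]$ and $\tilde M[\tilde P]$. The two added pieces have entropy at most $2cw$ given $\Gamma^*$.

Apply (6) to both executions. With $O(Z)$ further bits of entropy, we learn $M_s$ on $P\cup\tilde P$. The rest of $M_s$ is in $M^*$. We then know all of $M_s$, and hence all of $M_t$ and $\tilde M$. Thus
$$H(M_t,\tilde M)\le t\beta+2cw+O(Z).$$
Subtracting $H(M_t)=H(\tilde M)\ge t\beta-O(n)$ proves the lemma. ∎

### 7.3 Few Repeated Probes Reveal Arrival Times

Consider a *window* $(t_0,t_\lambda]\subseteq(n/2,n]$, cut into $\lambda$ *pieces* $(t_{i-1},t_i]$ of equal length $\Delta$. Let $F=M_{t_\lambda}$. Let $c_i$ be the quantity $c$ of Lemma 16 for piece $i$, with $t^*=t_\lambda$.

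**Lemma 17.** *There is a constant $C_0$ with the following property. If $\Delta\ge n/\log w$ and $\lambda\Delta\log\lambda>C_0Z$, then*
$$\sum_{i=1}^\lambda c_i\ \ge\ \frac{\lambda\Delta\log(1/\epsilon)}{50\,w}.$$

*Proof.* Suppose the conclusion fails. Let $\tilde M_i$ be the sample of Lemma 16 for piece $i$, and let $e_i=2c_iw+O(Z)$ be the bound in that lemma. We generate $\tilde M_i$ as a function of $(X_{\le t_{i-1}},F,\sigma_{t_i})$, the tape, and independent randomness $\xi$. Our assumptions imply $Z=o(\Delta\log(1/\epsilon))$, so
$$\sum_i(e_i+n)\le\big(\tfrac1{25}+o(1)\big)\lambda\Delta\log(1/\epsilon).\tag{9}$$

Put $\theta=\epsilon^{-1/2}$. For a time $t$ in piece $i$, define the set of likely values
$$G_t=\big\{y:\ \Pr[X_t=y\mid X_{<t},\tilde M_i,\text{tape}]\ge\theta/u\big\}.$$
Clearly $\mu(G_t)\le1/\theta$.

*A key usually lies in its own set.* Apply Lemma 6 to $X_t$ and the set $\hat A_{t_i}\setminus G_t$, with $Y=(X_{<t},\tilde M_i)$ and $Y'=M_{t_i}$. Every value outside $G_t$ has conditional probability below $\theta/u$. So a fresh sample lands in this set with probability at most $\theta\bar\epsilon\le2/\theta$. Hence
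$$I(X_t;M_{t_i}\mid X_{<t},\tilde M_i)\ge\big(\Pr[X_t\notin G_t]-\nu\big)\log(\theta/2)-1 .$$
By the chain rule, the left sides sum over piece $i$ to at most $H(M_{t_i}\mid\tilde M_i)\le e_i$. Therefore
$$\sum_{t\in\text{piece }i}\Pr[X_t\notin G_t]\le\nu\Delta+\frac{e_i+n}{\log(\theta/2)} .\tag{10}$$

*A key usually avoids the sets of earlier pieces.* For $t_i<t\le t_\lambda$, let $t^{(i)}$ be the time in piece $i$ that is congruent to $t$ modulo $\Delta$. The set $G_{t^{(i)}}$ is determined by $(X_{<t},\tilde M_i)$. Lemma 6 gives
$$I(X_t;\tilde M_i\mid X_{<t})\ge\Pr[X_t\in G_{t^{(i)}}]\log\theta-1.$$
The left sides sum to at most $H(\tilde M_i\mid X_{\le t_i})\le H(\tilde M_i\mid M_{t_i})\le e_i$. Therefore
$$\sum_{t_i<t\le t_\lambda}\Pr[X_t\in G_{t^{(i)}}]\le\frac{e_i+n}{\log\theta}.\tag{11}$$

*The pieces have disjoint candidate sets.* Let $E=\hat A_{t_\lambda}\setminus A_{t_0}$ and $\rho=2d_n$. Then $\mathbb E\,\mu(E)\le a_n-a_{n/2}\le\rho$. Each key of the window lies in $E$ with probability $1-O(\epsilon)$. For $t$ in piece $i$, define
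$$B_t=(E\cap G_t)\setminus\bigcup_{i'<i}G_{t^{(i')}},\qquad p_t=\Pr[X_t\in B_t],\qquad b_t=\mathbb E\,\mu(B_t).$$
Within each residue class modulo $\Delta$, the sets $B_t$ are disjoint subsets of $E$. So $\sum_tb_t\le\Delta\rho$.

Since $\log(\theta/2)\ge\frac13\log(1/\epsilon)$, inequalities (9), (10) and (11) give $\sum_t(1-p_t)\le(\frac6{25}+o(1))\lambda\Delta$. In particular, $p:=\sum_tp_t\ge\lambda\Delta/2$.

*The final memory holds too much information.* Let $\Sigma=(\sigma_{t_1},\dots,\sigma_{t_\lambda})$. The sets $B_t$ and $E\setminus B_t$ are determined by $(X_{<t},\xi,F,\Sigma)$. Also, $X_t$ is uniform and independent of $(X_{<t},\xi)$. Lemma 6, applied to these two sets, gives
$$\begin{aligned}I(X_t;F,\Sigma\mid X_{<t},\xi)&\ge\Pr[X_t\in E]\log\frac1\rho+p_t\log\frac\rho{b_t}-\log3\\&\ge\beta-O(1)+p_t\log\frac\rho{b_t}.\end{aligned}$$
By $p_t\le1$ and the log-sum inequality,
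$$\sum_tp_t\log\frac\rho{b_t}\ge\sum_tp_t\log\frac{p_t\rho}{b_t}\ge p\log\frac p\Delta\ge\frac{\lambda\Delta}2\log\frac\lambda2 .$$

On the other hand, the mutual informations sum to at most $H(F\mid X_{\le t_0})+H(\Sigma)$. By (4), (5) and $\lambda\le\log w$, this is at most $\lambda\Delta\beta+O(Z)$. Comparing the two bounds and using $\lambda\Delta\le Z$, we get $\lambda\Delta\log\lambda=O(Z)$. This is a contradiction when $C_0$ is large. ∎

### 7.4 Summing over Scales

*Proof of Theorem 15.* Let $z_j$ be the largest power of two that is at most $\log^{(2j+3)}u$. Since $R=O(\log^{(k)}u)$, there is $J=k/2-O(1)$ such that $z_j>\max\{8,C_0R\}$ for all $0\le j\le J$.

For each $0\le j<J$, tile $(n/2,n]$ by windows of length $n/z_{j+1}$. Cut each window into $\lambda=z_j/z_{j+1}$ pieces of length $\Delta=n/z_j\ge n/\log w$. We have $\log z_j\ge2^{z_{j+1}}-1$, and hence $\log\lambda\ge z_{j+1}^2$. It follows that $\lambda\Delta\log\lambda\ge nz_{j+1}>C_0Z$.

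Lemma 17 therefore applies to every window. For each $j$, the quantities $c_i$ sum over all windows to at least $n\log(1/\epsilon)/(100w)$.

Charge each cell counted by $c_i$ to the last probe of that cell in piece $i$. The next probe of the cell lies in the same window but in a different piece. The tilings are nested, so this can happen for only one value of $j$. Thus no probe is charged twice, and the expected number of charged probes is at least $Jn\log(1/\epsilon)/(100w)$.

Each piece charges $O(n)$ probes, so the total is always at most $n(\log w)^{O(1)}$. Sequences with a repeated key have probability at most $\nu$, and so contribute $o(1)$ to the expectation. Some sequence of distinct keys therefore attains the claimed bound. ∎
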